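\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\cD}{\mathcal D}\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}\newcommand{\cR}{\mathcal R}
\newcommand{\cI}{\mathcal I}\newcommand{\cH}{\mathcal H}
\newcommand{\cZ}{\mathcal Z}\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}\newcommand{\cV}{\mathcal V}
\newcommand{\rH}{\mathrm H}\newcommand{\rV}{\mathrm V}\newcommand{\rU}{\mathrm U}
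\newcommand{\sD}{\mathsf D}\newcommand{\sj}{\mathsf j}\newcommand{\sv}{\mathsf v}
\newcommand{\sW}{\mathsf W}
\newcommand{\R}{\mathbb R}\newcommand{\E}{\mathbb E}
\newcommand{\ep}{\varepsilon}\newcommand{\vp}{\varphi}
\newcommand{\dv}{\operatorname{div}}\newcommand{\curl}{\operatorname{curl}}

\title[Exponential mixing for stochastic CH-NS equations]
{Stochastic Cahn-Hilliard-Navier-Stokes equations with the dynamic boundary:
Controllability and exponential mixing by localized stirring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Stochastic Cahn-Hilliard-Navier-Stokes equations, moving contact line,
localized noise, return method, invariant measure, exponential mixing.}
\subjclass[2020]{35Q35, 35R60, 37A25, 60H15, 93B05}

\begin{document}
\begin{abstract}
Exponential mixing is proved for the 2D stochastic Cahn-Hilliard-Navier-Stokes
equations with moving contact lines in a smooth bounded domain. The noise is white in
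time and enters only the momentum equation. It may be supported in an arbitrarily small
region and consist of finitely many Brownian motions. The double-well potential may be
arbitrarily deep; we only require that the wall is not neutral at the mean concentration.
We first show that a localized force steers every state arbitrarily close to the
homogeneous state at rest in arbitrarily short time. We then show that the Malliavin
derivative has dense range, and conclude by a coupling argument.
\end{abstract}
\maketitle

\section{Introduction}

The Cahn-Hilliard-Navier-Stokes (CH-NS) equations are the basic diffuse interface model
for two immiscible viscous fluids. Left alone, such a mixture separates, and the pattern
in which it settles depends on the initial state. We ask whether random stirring erases
this memory. In a smooth bounded connected domain $\cD\subset\R^2$ we consider
\begin{equation}\label{sys}
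\left\{\begin{array}{l}
du+\big((u\cdot\nabla)u-\dv(2D(u))+\nabla p-\mu\nabla\phi\big)dt
=\sum_{k=1}^N\sigma_k\,d\beta_k,\qquad \dv u=0,\\[2pt]
\partial_t\phi+u\cdot\nabla\phi=\Delta\mu,\qquad \mu=-\Delta\phi+f(\phi).
\end{array}\right.
\end{equation}
Here $u$ is the velocity, $D(u)$ its symmetric gradient, $p$ the pressure, $\phi$ the
phase field and $\mu$ the chemical potential. The typical nonlinearity is
$f(r)=\lambda(r^3-r)$, with any $\lambda>0$. The $\beta_k$ are independent Brownian
motions, the $\sigma_k$ are fixed vector fields, and $N\le\infty$.

On $\Gamma=\partial\cD$, with outer normal $n$ and unit tangent $\tau$, we impose the
moving contact line conditions of Qian, Wang and Sheng \cite{QWS}, with surface diffusion
as in \cite{GGM,GQW}:
\begin{equation}\label{bc}
\left\{\begin{array}{ll}
u\cdot n=0,& 2(D(u)n)_\tau+u_\tau=\mathcal K(\phi)\,\partial_\tau\phi,\\[2pt]
\partial_n\mu=0,&\partial_t\phi+u_\tau\partial_\tau\phi=-\mathcal K(\phi),
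\end{array}\right.
\qquad \mathcal K(\phi)=-\partial_\tau^2\phi+\partial_n\phi+\varkappa\phi+g(\phi).
\end{equation}
The function $g$ comes from the wall energy, and $\varkappa\ge0$ (in \cite{GQW},
$\varkappa=1$). The other physical constants are set to one only to shorten the formulas.
The mean value $m$ of $\phi$ over $\cD$ is conserved, and we fix it throughout.

Global weak solutions of the deterministic problem are due to Gal, Grasselli and
Miranville \cite{GGM}. For the stochastic problem, Gao, Qiu and Wang \cite{GQW}
constructed martingale solutions and an almost sure Markov selection. The natural next
question is whether the Markov dynamics has a single statistical equilibrium. For CH-NS
without the dynamic boundary, invariant measures are known to exist \cite{Qiu}. For the
Allen-Cahn-Navier-Stokes system, Di Primio, Scarpa and Zanella \cite{DSZ} proved
uniqueness when the phase equation is sufficiently dissipative and enough low modes of the
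velocity are forced. We know of no uniqueness result for CH-NS in the regime of phase
separation when the phase equation is not forced.

For a single fluid, Hairer and Mattingly \cite{HM} treated white noise on a few Fourier
modes; see \cite{FGRT} for the Boussinesq system. Shirikyan \cite{Shi} treated bounded
noise localized in space. Localized white noise was considered only recently by Liu, Xiang
and Zhang, for the 1D Allen-Cahn equation \cite{LXZ1} and for a Navier-Stokes fluid which
receives the noise through an auxiliary heat equation \cite{LXZ2}. Direct forcing of the
fluid by localized white noise is left open in \cite{LXZ2}.

Our main result, Theorem \ref{thm:mix}, is the following. Suppose that the $\sigma_k$
span the forces on some disc $\cO\Subset\cD$, however small, and that
$\varkappa m+g(m)\ne0$. \emph{Then for all large $N$, and for $N=\infty$, system
\eqref{sys}-\eqref{bc} has exactly one invariant measure, and the law of every solution
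converges to it exponentially fast.} For the wall energy of \cite{QWS}, the condition on
$g$ says that the static contact angle is not $90^\circ$. We also prove a global
controllability result, Theorem \ref{thm:control}, with the control acting only on the
velocity and only in $\cO$. For controllability of CH-NS by a finite-dimensional scalar
forcing, see \cite{HMW}.

There are three difficulties. Firstly, the unforced system may have many stable
equilibria, so irreducibility cannot be obtained by switching the noise off. Secondly, the
noise reaches $\phi$ only through transport, which preserves every integral
$\int\Xi(\phi)dx$. As observed by Punshon-Smith and Rosati \cite{PR} for a passive scalar
on the torus, nondegeneracy must then come from the interplay of transport and diffusion.
Thirdly, an exponential rate calls for a bound on the separation of trajectories whose
exponent is linear in the dissipation. We proceed as follows.

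$\bullet$ We show that a force in $\cO$ can imitate any force in $\cD$. This uses Coron's
return method \cite{Cor}, a boundary layer expansion as in \cite{IS}, and the
well-prepared dissipation of Coron, Marbach and Sueur \cite{CMS}. The moment condition
needed for the layer to decay follows here from a time-reversal symmetry.

$\bullet$ We alternate fast stirring with short periods of relaxation. That mixing flows
suppress phase separation in the bulk was shown in \cite{FFIT}. Our stirring does not move
the wall, but the energy estimate forces the boundary values to follow the bulk.

$\bullet$ A quadratic variation argument in the spirit of \cite{MP} shows that an adjoint
solution not seen by the noise is trivial in a small cylinder. Unique continuation for the
coupled adjoint system then gives the density of the range of the Malliavin derivative.

$\bullet$ We estimate differences of solutions in an energy norm weighted by the
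potential. Finally we compensate the compact Jacobian by a finite-dimensional shift of the
noise, an idea from \cite{KNS} which was developed for Gaussian noise in \cite{LLS}, and
use the weak Harris argument of \cite{HMS}.

Section 2 fixes the setting. Controllability is proved in section 3 and mixing in section
4. The Appendix lists standard facts. Section 6 contains the well-posedness and unique
continuation results used along the way.

\section{Preliminaries}

We write $(\cdot,\cdot)$ and $(\cdot,\cdot)_\Gamma$ for the products in $L^2(\cD)$ and
$L^2(\Gamma)$, $L^p_tB=L^p(0,T;B)$, $a^\perp=(-a_2,a_1)$ and
$\curl u=\partial_1u_2-\partial_2u_1$. Let $\rH$ be the space of divergence-free $L^2$
fields tangent to $\Gamma$, and $P$ the Leray projection. Put $\rU=\rH\cap H^3$ and
$\rV=\rH\cap H^1$. The space $\rV$ carries the inner product
$a_0(u,v)=2(D(u),D(v))+(u_\tau,v_\tau)_\Gamma$, with associated operator
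$A_0:\rV\to\rV'$. Let $B_0(u,v,\eta)=((u\cdot\nabla)v,\eta)$.

The phase variable will be $\vp=\phi-m$. Let
$V^s=\{\vp\in H^s(\cD):\vp|_\Gamma\in H^s(\Gamma)\}$ and
\[
Y=\Big\{\vp\in V^1:\int_\cD\vp=0\Big\},\qquad
(\vp,\chi)_Y=(\nabla\vp,\nabla\chi)+(\partial_\tau\vp,\partial_\tau\chi)_\Gamma
+\varkappa(\vp,\chi)_\Gamma .
\]
The map $\vp\mapsto(\vp,\vp|_\Gamma)$ embeds $Y$ densely and compactly into
$Y_{-1}=(H^1(\cD)/\R)'\times L^2(\Gamma)$, whose inner product and norm are denoted by
$\langle\cdot,\cdot\rangle_*$ and $|\cdot|_*$. For $\mu\in H^1(\cD)$ and
$K\in L^2(\Gamma)$ let $\sj(\mu,K)=((\nabla\mu,\nabla\,\cdot\,),K)\in Y_{-1}$. Thus
\[
\langle\sj(\mu,K),(\xi,\xi_\Gamma)\rangle_*=\langle\xi,\mu\rangle+(\xi_\Gamma,K)_\Gamma,
\qquad |\sj(\mu,K)|_*^2=\|\nabla\mu\|_{L^2}^2+\|K\|^2_{L^2(\Gamma)}.
\]
The form $(\cdot,\cdot)_Y$ defines a positive self-adjoint operator $L$ in $Y_{-1}$. By
Lemma \ref{lem:ell} its domain is $Y_1=\{\vp\in Y\cap V^2:\Delta\vp\in H^1\}$, and
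\[
L\vp=\sj(-\Delta\vp,\,-\partial_\tau^2\vp+\partial_n\vp+\varkappa\vp),\qquad
\|\vp\|_{V^2}\le C|L\vp|_*=:C\|\vp\|_{Y_1}.
\]
Note that $Y_1$ contains all smooth functions of mean zero.

The state $z=(u,\vp)$ belongs to $X=\rH\times Y$, with norm $\|\cdot\|$. We identify
$u\in\rH$ with $(u,0)$. Let $X_1=\rV\times Y_1$ and $X_{-1}=\rV'\times Y_{-1}$, with norms
$\|\cdot\|_{\pm1}$. The pairing
$\langle(l,\xi),(v,\chi)\rangle=\langle l,v\rangle+\langle\xi,L\chi\rangle_*$ makes
$X_1\subset X\subset X_{-1}$ a Gelfand triple with compact embeddings, and
$\cA z=(A_0u,L\vp)$ satisfies $\langle\cA z,z\rangle=\|z\|_1^2$. We put
\[
\cZ_T=L^2(0,T;X_1)\cap H^1(0,T;X_{-1})\subset C([0,T];X).
\]

The transport operator is
$\cT(v,\vp)=(v\cdot\nabla\vp,\,v_\tau\partial_\tau\vp)\in Y_{-1}$. For $v\in\rV$ and
$\vp\in Y_1$, integration by parts in $\cD$ and on $\Gamma$ gives
\begin{equation}\label{stress}
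\langle\cT(v,\vp),L\vp\rangle_*=\int_\cD\nabla v:\nabla\vp\otimes\nabla\vp\,dx
+\tfrac12\big\langle\partial_\tau v_\tau,\,|\partial_\tau\vp|^2-\varkappa\vp^2
\big\rangle_{H^{-1/2}(\Gamma),H^{1/2}(\Gamma)} .
\end{equation}
We shall use the norm
$|z|_\diamond=\|u\|_{L^4}+\|u\|_{L^2(\Gamma)}+\|\vp\|_{W^{1,4}}
+\|\vp\|_{W^{1,\infty}(\Gamma)}+\|\vp\|_{H^{3/2}(\Gamma)}$.
The inequalities of Ladyzhenskaya and Agmon, the trace inequality and interpolation give
\begin{equation}\label{diamond}
|z|_\diamond^2\le C\|z\|\big(\|u\|_\rV+\|\vp\|_{V^2}\big)\le C\|z\|\|z\|_1 .
\end{equation}
Since $v\cdot\nabla\vp=\dv(v\vp)$ and $H^{1/2}(\Gamma)\cap L^\infty$ is an algebra,
\begin{equation}\label{bil}
|\cT(u,\vp)|_*\le C|z|_\diamond^2,\qquad
|B_0(u,u,v)|+|\langle\cT(v,\vp),L\vp\rangle_*|\le C\|v\|_\rV|z|_\diamond^2 .
\end{equation}
Define the symmetric bilinear map $\cB:X_1\times X_1\to X_{-1}$ by
\[
\langle\cB(z,z),(v,\chi)\rangle=B_0(u,u,v)-\langle\cT(v,\vp),L\vp\rangle_*
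+\langle\cT(u,\vp),L\chi\rangle_* .
\]
Then $\langle\cB(z,z),z\rangle=0$, and
$\|\cB(z,z')\|_{-1}\le C|z|_\diamond|z'|_\diamond$ by polarization.

We always assume $\sum_k\|\sigma_k\|^2_{H^s}<\infty$ for every $s$. Let $h_k=P\sigma_k$
and $W^N=\sum_{k\le N}\beta_kh_k$. The law of $W^N$ on
$\mathcal C=\{w\in C([0,1];\rU):w(0)=0\}$ is denoted by $\gamma_N$. As $W^N\to W^\infty$
in probability, $\gamma_N\to\gamma_\infty$ weakly and the family
$(\gamma_N)_{N\le\infty}$ is tight. Let $\cH_T$ be the space of finite sums
$w(t)=\sum_kh_k\int_0^tc_k\,ds$ with $c_k\in L^2(0,T)$. The space $\cH_1$ lies in the
Cameron-Martin space of $\gamma_\infty$, hence in its support.

\section{Controllability to the homogeneous state}

We make the following assumptions.\\
${\bf A}_1$. $f$ is a cubic polynomial with positive leading coefficient, and
$g\in C^\infty(\R)$ is bounded together with all its derivatives.\\
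${\bf A}_2$. For some open disc $\cO\Subset\cD$, the closed linear span of
$\{\sigma_k\}_{k\ge1}$ in $L^2(\cD;\R^2)$ contains $C_c^\infty(\cO;\R^2)$.

\begin{remark}
One may take $\sigma_k=b_k\chi e_k$, where $\chi$ is a cut-off function equal to one on
$\cO$, $(e_k)$ is the trigonometric basis of vector fields on a square containing $\cD$,
and the $b_k\neq0$ decay rapidly.
\end{remark}

Put $f_m(r)=f(m+r)$ and $g_m(r)=\varkappa m+g(m+r)$, and define
\begin{gather*}
M(\vp)=\sj(\mu,\mathcal K(\phi))=L\vp+\sj(f_m(\vp),g_m(\vp)),\qquad
\cN(z)=\cB(z,z)+\cG(\vp),\\
\langle\cG(\vp),(v,\chi)\rangle=-(g_m(\vp),v_\tau\partial_\tau\vp)_\Gamma
+\langle\sj(f_m(\vp),g_m(\vp)),L\chi\rangle_* .
\end{gather*}
By H\"older's inequality, if $\|\vp_1\|_Y,\|\vp_2\|_Y\le R$ then
\begin{equation}\label{Glip}
\|\cG(\vp_1)-\cG(\vp_2)\|_{-1}\le C_R\big(|\vp_1-\vp_2|_\diamond
+(|\vp_1|_\diamond+|\vp_2|_\diamond)\|\vp_1-\vp_2\|_Y\big).
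\end{equation}
The weak form of \eqref{sys}-\eqref{bc} is
\begin{equation}\label{weak}
\begin{gathered}
d(u,v)+\big(a_0(u,v)+B_0(u,u,v)-\langle\cT(v,\vp),M(\vp)\rangle_*\big)dt=(dW^N,v),
\quad v\in\rV,\\
\partial_t\vp+\cT(u,\vp)+M(\vp)=0\quad\text{in }Y_{-1}.
\end{gathered}
\end{equation}
As $f_m(\vp)\nabla\vp$ is a gradient, this is $dz+(\cA z+\cN(z))dt=dW^N$.

\begin{definition}
Let $z_0\in X$ and $w\in L^4(0,T;\rU)$. The solution driven by $w$ is
$S_t(z_0,w)=z(t)=\tilde z(t)+w(t)$, where $\tilde z\in\cZ_T$ solves, with $\mathsf f=0$,
\begin{equation}\label{abs}
\partial_t\tilde z+\cA(\tilde z+w)+\cN(\tilde z+w)=\mathsf f,\qquad\tilde z(0)=z_0 .
\end{equation}
\end{definition}

By Proposition \ref{pro:wp} this solution exists, is unique, and $\tilde z$ is a $C^1$
function of $(z_0,w)$. Paths with the regularity required in \cite[Definition 3.1]{GQW}
belong to this class, so no selection is needed in our setting.

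\begin{theorem}\label{thm:control}
Assume ${\bf A}_1$ and ${\bf A}_2$. For every $z_0\in X$ and $\ep>0$ there are
$T\in(0,\ep)$ and $w\in\cH_T$ such that $\|S_T(z_0,w)\|<\ep$.
\end{theorem}

The proof has four parts. The first two provide tools. In Part 3 we gain control of the
velocity in all of $\cD$, and in Part 4 we use it to homogenize the phase field.

\medskip
{\bf Part 1. Reachable sets and impulses.}
Let $\cR_T(z)$ be the closure of $\{S_T(z,w):w\in\cH_T\}$. Write $z\rightsquigarrow z'$ if
for every $\ep>0$ there are $T\in(0,\ep)$ and $w\in\cH_T$ with $\|S_T(z,w)-z'\|<\ep$. We
have to prove $z\rightsquigarrow0$. Controls can be concatenated, and
$(t,z)\mapsto S_t(z,w)$ is continuous for continuous $w$. Hence $\rightsquigarrow$ is
transitive and, for $t,T>0$,
\begin{equation}\label{chain}
z'\in\cR_T(z)\ \Rightarrow\ \cR_t(z')\subset\cR_{T+t}(z),\qquad
z\rightsquigarrow z'\ \Rightarrow\ \cR_t(z')\subset\cR_t(z).
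\end{equation}
The relation is also closed in $z'$. So the set of available impulses
\[
\cI=\{h\in\rH:\ z\rightsquigarrow z+\lambda h\ \text{ for all }z\in X,\ \lambda\in\R\}
\]
is a closed linear subspace of $\rH$. This way of enlarging the set of controls is
familiar from geometric control theory, see \cite{GHM}.

\begin{lemma}\label{lem:imp}
{\rm(i)} $\cI\supset PC_c^\infty(\cO;\R^2)$.

{\rm(ii)} If $w\in C([0,T];\rU)$ has values in $\cI$ and $w(0)=0$, then
$S_T(z,w)\in\cR_T(z)$.
\end{lemma}
\begin{proof}
(i) The paths $w_\ep=\lambda\min(t/\ep,1)h_k$ converge in $L^4(0,1;\rU)$, so the
corresponding $\tilde z_\ep$ converge in $C([0,1];X)$. Therefore
$S_\ep(z,w_\ep)=\tilde z_\ep(\ep)+\lambda h_k\to z+\lambda h_k$. Thus $h_k\in\cI$, and
${\bf A}_2$ applies.

(ii) Let $t_j=jT/n$ and $w^n=w(t_{j+1})$ on $(t_j,t_{j+1}]$. The solution driven by $w^n$
alternates jumps belonging to $\cI$ with unforced evolution. By \eqref{chain},
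$S_T(z,w^n)\in\cR_T(z)$. Now let $n\to\infty$.
\end{proof}

{\bf Part 2. Stability of fast approximate trajectories.}
Below, $l\in L^2(\Gamma)$ acts on $(v,\chi)\in X_1$ by $(l,v_\tau)_\Gamma$, and smooth
means smooth up to the boundary.

\begin{lemma}\label{lem:stab}
Let $\mathcal F:X\to X$ be continuous and $C_0>0$. Suppose that for every smooth
$z_*\in X$ there are times $T_\ep\to0$, smooth $X$-valued paths $z_\ep=(u_\ep,\vp_\ep)$
and smooth $\cI$-valued paths $w_\ep$ on $[0,T_\ep]$, with $w_\ep(0)=0$, such that

{\rm(a)} $z_\ep(0)=z_*$ and $z_\ep(T_\ep)\to\mathcal F(z_*)$ in $X$;

{\rm(b)} $\limsup_{\ep\to0}\int_0^{T_\ep}\|u_\ep\|_{C^1}dt\le C_0$ and
$\sup_{\ep,t}\|\vp_\ep(t)\|_{C^3}<\infty$;

{\rm(c)} the norm of $\mathsf r_\ep=\partial_tz_\ep+\cA z_\ep+\cN(z_\ep)-\partial_tw_\ep$
in $L^1_tX+L^2_tX_{-1}+L^{4/3}_tL^2(\Gamma)$ tends to zero.

\noindent Then $z\rightsquigarrow\mathcal F(z)$ for every $z\in X$.
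\end{lemma}
\begin{proof}
Let $e=(\bar u,\bar\vp)=S_t(z,w_\ep)-z_\ep$. We denote by $C_*$ constants which may depend
on $z_*$. Polarizing $\langle\cB(e,e),e\rangle=0$ gives
$2\langle\cB(z_\ep,e),e\rangle=-\langle\cB(e,e),z_\ep\rangle$. By
\eqref{stress}-\eqref{bil}, this is bounded by
$C\|u_\ep\|_{C^1}\|e\|^2+C_*\|e\|\|e\|_1$. As long as $\|e\|\le1$, \eqref{Glip} gives
$\|\cG(\vp_\ep+\bar\vp)-\cG(\vp_\ep)\|_{-1}\le C_*|e|_\diamond$, and therefore
\[
\frac{d}{dt}\|e\|^2+\|e\|_1^2\le(C\|u_\ep\|_{C^1}+C_*)\|e\|^2
+2|\langle\mathsf r_\ep,e\rangle| .
\]
By (c) and \eqref{diamond},
$\int_0^t|\langle\mathsf r_\ep,e\rangle|\le o(1)(\sup_{[0,t]}\|e\|+\|e\|_{L^2(0,t;X_1)})$.
Since $C_*T_\ep\to0$, Gronwall's lemma and a continuity argument give
\[
\limsup_{\ep\to0}\ \sup_{[0,T_\ep]}\|e\|\le C_1\|z-z_*\|
\qquad\text{if }C_1\|z-z_*\|<1,
\]
where $C_1$ does not depend on $z_*$. By Lemma \ref{lem:imp},
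$S_{T_\ep}(z,w_\ep)\in\cR_{T_\ep}(z)$. Smooth states are dense, so we conclude by letting
$z_*\to z$.
\end{proof}

{\bf Part 3. All impulses are available.}

\begin{proposition}\label{pro:all}
$\cI=\rH$.
\end{proposition}
\begin{proof}
It suffices to find, for each $x_*\in\cD$, a neighborhood $O$ with
$PC_c^\infty(O;\R^2)\subset\cI$. Indeed, a partition of unity then shows that $\cI$
contains the dense set $PC_c^\infty(\cD;\R^2)$.

{\bf Step 1.} A flow which carries $x_*$ to $\cO$ and back.
The fields in $\mathcal U=PC_c^\infty(\cO;\R^2)$ are smooth, divergence-free and tangent
to $\Gamma$, and their curl is supported in $\cO$. Their values at any $x\in\cD$ span
$\R^2$. To see this, take a disc $\cO'\subset\cO$ with $x\notin\overline{\cO'}$, and
suppose that $\xi\cdot P\sigma(x)=0$ for all $\sigma\in C_c^\infty(\cO';\R^2)$. If
$\mathsf G$ is the Neumann function of $\cD$, this says that
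$x'\mapsto\xi\cdot\nabla_x\mathsf G(x,x')$ is constant in $\cO'$. This function is
harmonic in $\cD\setminus\{x\}$, hence constant there. Its singularity at $x$ forces
$\xi=0$.

By the inverse function theorem, the group generated by the flows of $\mathcal U$ has open
orbits in $\cD$. Thus $\cD$ is a single orbit. We can therefore choose a finite sum
$U(s)=\sum_jc_j(s)U_j$, with $c_j\in C_c^\infty(0,1)$ and $U_j\in\mathcal U$, whose flow
$\cX_s$ satisfies $\cX_1(x_*)\in\cO$. Extend it by $U=0$ on $[1,2]\cup[3,\infty)$ and
$U(s)=-U(3-s)$ on $[2,3]$. Then $\cX_{3-s}=\cX_s$, and $\cX_s$ is the identity for
$s\ge3$. Put $O=\cX_1^{-1}(\cO)$.

Let $\sigma\in C_c^\infty(O;\R^2)$. We shall apply Lemma \ref{lem:stab} to
$\mathcal F(z)=z+P\sigma$. Fix a smooth $z_*=(u_*,\vp_*)$ and a smooth function $\ell$
with $\ell=0$ on $[0,1]$ and $\ell=1$ on $[2,\infty)$. Define $\eta$ by
\[
\eta(s,\cX_s(x))=(\nabla\cX_s(x))^{-T}\big(u_*(x)+\ell(s)\sigma(x)\big).
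\]
Write $\equiv$ for equality up to gradients and smooth fields compactly supported in
$\cO$. The field $\eta$ is transported as a one-form, with a source supported in
$\cX_1(\operatorname{supp}\sigma)\subset\cO$. Hence
\begin{equation}\label{eta}
\partial_s\eta+(\curl\eta)U^\perp\equiv0,\qquad\eta(0)=u_*,\qquad
\eta(s)=u_*+\sigma\quad(s\ge3).
\end{equation}

{\bf Step 2.} The boundary layer.
Near $\Gamma$ let $\varrho$ be the distance to $\Gamma$, choose the orientation
$\tau=\nabla^\perp\varrho$, and let $\theta$ be the arclength of the nearest boundary
point. On $\Gamma$ put $\mathsf Nu=2(D(u)n)_\tau+u_\tau$ and $a=U_\tau$. Let
$\sv(s,\theta,y)$, $y\ge0$, solve
\begin{equation}\label{layer}
\sv_s+a\sv_\theta-a_\theta y\sv_y+a_\theta\sv=\sv_{yy},\qquad
\sv_y|_{y=0}=\mathsf NU,\qquad\sv|_{s=0}=0 .
\end{equation}
To solve this problem, regard $\cX_s$ as a map of $\Gamma$ and put
$J=\partial_\theta\cX_s>0$, so that $J_s=(a_\theta\circ\cX_s)J$. For
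$\tilde\sv(s,\theta,y)=J\,\sv(s,\cX_s(\theta),y/J)$, problem \eqref{layer} becomes
\[
\tilde\sv_s=J^2\tilde\sv_{yy},\qquad\tilde\sv_y|_{y=0}=\mathsf NU(s,\cX_s(\theta)),
\qquad\tilde\sv|_{s=0}=0 .
\]
Up to a change of time this is the heat equation, with smooth Neumann data vanishing near
$s=0$. So $\sv$ is smooth and, locally uniformly in $s$, of Schwartz class in $y$.
Moreover
\[
\frac{d}{ds}\int_0^\infty\tilde\sv\,dy=-J^2\,\mathsf NU(s,\cX_s(\theta)),
\]
and the right-hand side is odd under $s\mapsto3-s$. Therefore
$\int_0^\infty\sv(3,\theta,y)dy=0$.

Since $U=0$ near $s=3$, the even extension of $\sv(3,\theta,\cdot)$ is a Schwartz
function. Its moments of order $0$ and $1$ vanish, so it is the second derivative of an
even Schwartz function $Z(\theta,\cdot)$. Let $\Psi=-\int_y^\infty\sv$. For $s\ge3$ we
then have $\Psi=\partial_ye^{(s-3)\partial_y^2}Z$, and in particular $\Psi|_{y=0}=0$.
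Consequently $\Psi$ and all its derivatives are bounded in $L^2_y\cap L_y^\infty$,
uniformly in $(s,\theta)$, and
\begin{equation}\label{decay}
\|\sv(s)\|_{L^2_y}\le C(1+s)^{-5/4},\qquad\|\sv_y(s)\|_{L^\infty_y}\le C(1+s)^{-2}.
\end{equation}

{\bf Step 3.} The approximate trajectory.
Let $\chi(\varrho)$ be a cut-off function equal to one near $\Gamma$. With $s=t/\ep$ and
$y=\varrho/\sqrt\ep$, put
\[
b=\nabla^\perp\big(\chi\Psi(s,\theta,y)\big),\qquad
u_\ep=\ep^{-1}U(s)+P\eta(s)+Pb,\qquad
\vp_\ep=\vp_*\circ\cX_s^{-1},\qquad T_\ep=\ep^{7/9}.
\]
We have $Pb=b+\nabla q$, where $q$ is harmonic with Neumann data $\pm\Psi_\theta|_{y=0}$.
Thus $\nabla q(s)$ is smooth, independent of $\ep$, and zero for $s\ge3$. So
$u_\ep=\ep^{-1}U+r+b$, where $r=P\eta+\nabla q$ is bounded in every $C^k$ and differs from
$\eta$ by a gradient.

Denote by $\mathsf O_k$ any finite sum of terms $\ep^{-j}c(s,x)\Pi(s,\theta,y)$ with
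$j\le k$, where $c$ is bounded and supported near $\Gamma$, and $\Pi$ is bounded in
$L^2_y\cap L^\infty_y$ uniformly in $(s,\theta)$. Its norm is $O(\ep^{-k})$ in $L^\infty$
and $O(\ep^{1/4-k})$ in $L^2(\cD)$. For $s\le3$, a factor $\varrho=\sqrt\ep\,y$ in front
of a derivative of $\Psi$ lowers $k$ by $1/2$. We have
\[
b=\ep^{-1/2}\chi\sv\tau+\mathsf O_0,\qquad
\nabla b=\ep^{-1}\chi\sv_y\,\tau\otimes\nabla\varrho+\mathsf O_{1/2}.
\]
At $t=T_\ep$ we have $s=\ep^{-2/9}$, so \eqref{decay} gives
$\|b\|_{L^2}\le C\ep^{-1/4+5/18}+C\ep^{1/4}\to0$. With \eqref{eta} this proves (a). The
second bound in \eqref{decay} and $\ep^{-1/2}T_\ep\to0$ prove (b), with $C_0$ depending
only on $U$.

{\bf Step 4.} The residual.
Recall that $(u\cdot\nabla)u=\frac12\nabla|u|^2+(\curl u)u^\perp$, and that
$\Delta u=\nabla^\perp\curl u$ if $\dv u=0$. Since $\partial_sU\equiv0$ and $\curl U$ is
supported in $\cO$, the field $u^o=\ep^{-1}U+r$ satisfies
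\[
\partial_tu^o+(u^o\cdot\nabla)u^o-\Delta u^o
\equiv\ep^{-1}\big(\partial_s\eta+(\curl\eta)U^\perp\big)+O(1)\equiv O(1).
\]
Next, $b\cdot\nabla\varrho=\mathsf O_0$, so
$((r+b)\cdot\nabla)b+(b\cdot\nabla)r=\mathsf O_1$. As $U$ is divergence-free and tangent,
\[
U\cdot\nabla\theta=a+O(\varrho),\qquad
U\cdot\nabla\varrho=-a_\theta\varrho+O(\varrho^2),\qquad
\tau\cdot(\tau\cdot\nabla)U=a_\theta+O(\varrho).
\]
The remaining terms are therefore
\begin{multline*}
\partial_tb-\Delta b+\ep^{-1}\big((U\cdot\nabla)b+(b\cdot\nabla)U\big)\\
=\ep^{-3/2}\chi\big[(\sv_s-\sv_{yy}+a\sv_\theta-a_\theta y\sv_y+a_\theta\sv)\tau
+\Pi_0\nabla\varrho\big]+\mathsf O_1,
\end{multline*}
where $\Pi_0(s,\theta,y)$ is smooth, of Schwartz class in $y$, and zero for $s\ge3$. The
tangential part vanishes by \eqref{layer}. The normal part is
$-\nabla(\ep^{-1}\chi\int_y^\infty\Pi_0)+\mathsf O_1$. Collecting the terms supported in
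$\cO$ into a smooth field $\mathsf s_\ep$, we obtain
\[
\big\|P\big(\partial_tu_\ep+(u_\ep\cdot\nabla)u_\ep-\Delta u_\ep-\mathsf s_\ep\big)
\big\|_{L^2}\le C_*\ep^{-3/4}.
\]
Take $w_\ep=\int_0^tP\mathsf s_\ep$, which has values in $\cI$ by Lemma \ref{lem:imp}. The
last display contributes $O(\ep^{-3/4}T_\ep)=O(\ep^{1/36})$ to $\mathsf r_\ep$ in
$L^1_tX$. There are three other contributions. Green's formula for $a_0$ produces the
boundary term
\[
\mathsf Nu_\ep=\ep^{-1}(\mathsf NU-\sv_y|_{y=0})+O(\ep^{-1/2})=O(\ep^{-1/2}),
\]
which is $O(\ep^{1/12})$ in $L^{4/3}_tL^2(\Gamma)$. The term
$\partial_t\vp_\ep+\cT(u_\ep,\vp_\ep)$ is the element $(r+b)\cdot\nabla\vp_\ep$ of $Y$.
Its norm is $O(\ep^{-3/4})$, so it is $O(\ep^{1/36})$ in $L^1_tX$. Finally, $M(\vp_\ep)$
and the capillary force are bounded in $X_{-1}$, hence $O(T_\ep^{1/2})$ in $L^2_tX_{-1}$.
This proves (c), and so $PC_c^\infty(O;\R^2)\subset\cI$.
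\end{proof}

{\bf Part 4. Homogenization of the phase field.}
Let $\Sigma_t$ be the flow of $\partial_t\vp+M(\vp)=0$ on $Y$. Let $\mathbb G$ be the
group generated by the flows of the fields $\nabla^\perp\chi$,
$\chi\in C_c^\infty(\cD)$.

{\bf Claim 1.} For $t>0$ and $\mathcal Y\in\mathbb G$ we have
\[
(u,\vp)\rightsquigarrow(0,\vp),\qquad(u,\vp)\rightsquigarrow(u,\vp\circ\mathcal Y),
\qquad(0,\Sigma_t\vp)\in\cR_t(0,\vp).
\]
\begin{proof}
The first relation is Proposition \ref{pro:all}. For the second, let $\cX_s$ be the flow
of $U=\nabla^\perp\chi$, and let $\ell(0)=0$, $\ell(1)=1$, $\ell'\in C_c^\infty(0,1)$.
Apply Lemma \ref{lem:stab} with $T_\ep=\ep$,
\[
u_\ep=u_*+\ep^{-1}\ell'(t/\ep)U,\qquad\vp_\ep=\vp_*\circ\cX^{-1}_{\ell(t/\ep)},\qquad
\partial_tw_\ep=P(\partial_tu_\ep+(u_\ep\cdot\nabla)u_\ep-\Delta u_\ep).
\]
The residual is bounded in $X_{-1}$, so (c) holds. For the third, note that
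$(0,\Sigma_s\vp)$ solves \eqref{abs} with $w=0$ and some $\mathsf f\in L^2(0,t;\rV')$.
Approximate $\mathsf f$ by $\mathsf f_n\in C([0,t];\rU)$. By Proposition
\ref{pro:wp}(ii), the solutions with right-hand side $\mathsf f_n$ converge to
$(0,\Sigma_s\vp)$ in $\cZ_t$. They are the solutions driven by
$\int_0^\cdot\mathsf f_n$, and Lemma \ref{lem:imp}(ii) applies.
\end{proof}

{\bf Claim 2.} For $\vp\in Y$,
$\inf_{\mathcal Y\in\mathbb G}\|\vp\circ\mathcal Y\|_{(H^1/\R)'}=0$.
\begin{proof}
The weak closure of the orbit of $\vp$ in $L^2(\cD)$ is weakly compact and invariant under
$\mathbb G$. Let $\vp_*$ be an element of minimal norm in it. In a disc
$B(x_0,R)\Subset\cD$ consider the maps $\mathcal Y_t\in\mathbb G$ which rotate the circle
of radius $r$ by the angle $t\exp(-1/(R^2-r^2))$. By the Riemann-Lebesgue lemma,
$\vp_*\circ\mathcal Y_t$ converges weakly, as $t\to\infty$, to the function obtained by
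averaging $\vp_*$ over these circles. Averaging is an orthogonal projection, so by
minimality $\vp_*$ is radial in the disc: $(x-x_0)^\perp\cdot\nabla\vp_*=0$ there. Varying
$x_0$ gives $\nabla\vp_*=0$, hence $\vp_*=0$. The claim follows because $L^2$ embeds
compactly into $(H^1)'$.
\end{proof}

Let $F_m,G_m$ be primitives of $f_m,g_m$. The free energy is
\[
\Phi(\vp)=\tfrac12\|\vp\|_Y^2+\int_\cD F_m(\vp)+\int_\Gamma G_m(\vp)+C .
\]
By ${\bf A}_1$ we can choose the constant so that $\Phi\ge1$ and
\begin{equation}\label{coerc}
\Phi(\vp)\asymp1+\|\vp\|_Y^2+\|\vp\|_{L^4}^4,\qquad
\langle M(\vp),\vp\rangle_*\ge c\,\Phi(\vp)-C .
\end{equation}
Since $f'$ and $g'$ are bounded below and $\|\vp\|_{L^2}^2\le\|\vp\|_Y|\vp|_*$, we also
have $\langle M(\vp_1)-M(\vp_2),\bar\vp\rangle_*\ge\frac12\|\bar\vp\|_Y^2-C|\bar\vp|_*^2$
for $\bar\vp=\vp_1-\vp_2$. By Gronwall's lemma,
\begin{equation}\label{weaklip}
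\int_0^T\|\Sigma_t\vp_1-\Sigma_t\vp_2\|_Y^2dt\le C_T|\vp_1-\vp_2|_*^2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:control}]
Let $z_0=(u_0,\vp_0)$. Choose $T<\ep/2$ such that $\|\Sigma_t0\|_Y<\ep/2$ for $t\le T$.
For each $n$ define a path $\vp_n$ on $[0,T]$, starting from $\vp_0$, as follows. Right
after each time $t_j=jT/n$, $0\le j<n$, compose the current state with an element of
$\mathbb G$ which makes its norm in $(H^1/\R)'$ at most $1/n$. On $(t_j,t_{j+1}]$ follow
the flow $\Sigma$. By Claim 1 and \eqref{chain}, $(0,\vp_n(t))\in\cR_t(z_0)$ for
$0<t\le T$.

Elements of $\mathbb G$ fix $\Gamma$, so $|\vp_n|_*^2$ grows by at most $n^{-2}$ at each
jump. Between jumps, $\frac12\frac{d}{dt}|\vp_n|_*^2+c\Phi(\vp_n)\le C$ by \eqref{coerc}.
Hence $\int_0^T\Phi(\vp_n)dt\le C_2$, with $C_2$ independent of $n$. For
$\chi\in C_c^\infty(\cD)$ we have, between jumps,
\[
\Big|\frac{d}{dt}(\vp_n,\chi)\Big|=|(f_m(\vp_n),\Delta\chi)-(\vp_n,\Delta^2\chi)|
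\le C_\chi\Phi(\vp_n),
\]
and $|(\vp_n,\chi)|\le C_\chi/n$ after each jump. Thus
$\int_0^T|(\vp_n,\chi)|dt\le C_\chi T(1+C_2)/n$. The set where $\Phi(\vp_n)\le2C_2/T$ has
measure at least $T/2$. Using a countable family of $\chi$ which is dense in $L^2$, we can
pick $s_n>0$ in this set such that $\vp_n(s_n)\to0$ weakly in $L^2(\cD)$. The sequence is
bounded in $Y$, so it tends to zero weakly in $Y$ and strongly in $Y_{-1}$. In particular
its trace tends to zero. By \eqref{weaklip} there are $n$ and $t\in(0,T)$ with
$\|\Sigma_t\vp_n(s_n)\|_Y<\ep$. Since $(0,\Sigma_t\vp_n(s_n))\in\cR_{s_n+t}(z_0)$ and
$s_n+t<\ep$, the proof is complete.
\end{proof}

\section{Exponential mixing}

\subsection{The main theorem and a priori estimates}
The processes $S_t(z,W^N)$ form a Feller Markov family on $X$. We denote its transition
probabilities by $P_t^N(z)$. We need one more assumption.\\
${\bf A}_3$. The wall is not neutral at the mean concentration: $\varkappa m+g(m)\ne0$.

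\begin{theorem}\label{thm:mix}
Assume ${\bf A}_1$-${\bf A}_3$. There are $N_0<\infty$ and $C,c>0$ such that the following
holds whenever $N_0\le N\le\infty$. System \eqref{sys}-\eqref{bc} has a unique invariant
probability measure $\nu_N$ on $X$. For all $z=(u,\vp)\in X$, $t\ge0$ and bounded
Lipschitz $\mathsf h:X\to\R$,
\[
\Big|\E\,\mathsf h(S_t(z,W^N))-\int_X\mathsf h\,d\nu_N\Big|
\le Ce^{-ct}E(z)^{1/2}\big(\sup|\mathsf h|+\operatorname{Lip}\mathsf h\big),
\]
where $E(z)=\frac12\|u\|_{L^2}^2+\Phi(\vp)$.
\end{theorem}

\begin{remark}
The wall energy of \cite{QWS} corresponds to $\varkappa=0$ and
$g(r)=-c\cos\theta_s\cos(\pi r/2)$, where $\theta_s$ is the static contact angle. For
$|m|<1$, assumption ${\bf A}_3$ then means $\theta_s\ne\pi/2$. If ${\bf A}_3$ fails, the
set $\{\phi\equiv m\}$ is invariant and Proposition \ref{pro:dense} is false on it. We
make no claim about mixing in that case. The number $N_0$ depends on the sequence
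$(\sigma_k)$ and on the other data. It is obtained by compactness and is not explicit.
\end{remark}

The dissipation is $\sD(z)=1+\|u\|_\rV^2+|M(\vp)|_*^2$.

\begin{lemma}\label{lem:diss}
$\Phi(\vp)\le C\sD^{3/4}$ and $\|\vp\|_{L^\infty}+\|\vp\|_{W^{1,3}}\le C\sD^{1/2}$.
\end{lemma}
\begin{proof}
We have $\int_\Gamma|\vp|^3\le C\int_\cD(|\vp|^3+\vp^2|\nabla\vp|)\le C\Phi$, so
$|\vp|_*\le C\Phi^{1/3}$. By \eqref{coerc}, $\Phi\le C+C\sD^{1/2}\Phi^{1/3}$, which gives
the first bound. Since $\|\vp\|_{L^6}^3\le C\|\vp\|_{L^4}^2\|\vp\|_{H^1}\le C\Phi$, Lemma
\ref{lem:ell} yields $\|\vp\|_{V^2}\le C(|M(\vp)|_*+\Phi)\le C\sD^{3/4}$. Finally,
$\|\vp\|_{W^{1,3}}\le C\|\vp\|_{H^1}^{2/3}\|\vp\|_{H^2}^{1/3}\le C\sD^{1/4+1/4}$.
\end{proof}

\begin{lemma}\label{lem:diff}
If $z_1,z_2$ are solutions driven by the same $w\in\mathcal C$, then
\[
\|z_1(1)-z_2(1)\|\le\Lambda\|z_1(0)-z_2(0)\|,
\]
where
\[
\Lambda=C\big(E(z_1(0))+E(z_2(0))\big)^{1/2}
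\exp\Big(C\int_0^1(\sD(z_1)+\sD(z_2))dt\Big)\ge1 .
\]
\end{lemma}
\begin{proof}
Bars denote differences, hats denote averages, and $\sD=\sD(z_1)+\sD(z_2)$. For a large
constant $\lambda$ we can write $f_m(\vp_1)-f_m(\vp_2)=(q-\lambda)\bar\vp$, where $q$ is a
quadratic polynomial in $(\vp_1,\vp_2)$ with $q\asymp1+\vp_1^2+\vp_2^2$. Its partial
derivatives $q_1,q_2$ are affine. Then $M(\vp_1)-M(\vp_2)=M^\sharp+\mathsf r$, where
\[
M^\sharp=L\bar\vp+\sj(q\bar\vp,0),\qquad
\mathsf r=\sj\big(-\lambda\bar\vp,\,g_m(\vp_1)-g_m(\vp_2)\big).
\]
Let $Q=\|\bar z\|^2+\int_\cD q\bar\vp^2$ and $R=\|\bar u\|_\rV+\|\bar\vp\|_{V^2}$. By
Lemma \ref{lem:diss}, $\|q\bar\vp\|^2_{L^2}\le\|q\|_{L^\infty}Q\le C\sD Q$. So Lemma
\ref{lem:ell} gives
\begin{equation}\label{Rbound}
R^2\le C\big(\|\bar u\|_\rV^2+|M^\sharp|_*^2+\sD Q\big).
\end{equation}
Subtract the equations \eqref{weak} and test with $\bar u$ and $M^\sharp$. The chain rule
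for $Q$ is justified by mollifying in time. The two terms
$\langle\cT(\bar u,\hat\vp),M^\sharp\rangle_*$ cancel, and we get
\begin{align*}
\tfrac12Q'+\|\bar u\|_\rV^2+|M^\sharp|_*^2
={}&-B_0(\bar u,\hat u,\bar u)+\langle\cT(\bar u,\bar\vp),\hat M\rangle_*
-\langle\cT(\hat u,\bar\vp),L\bar\vp\rangle_*
+\langle\cT(\bar u,\hat\vp)-M^\sharp,\mathsf r\rangle_*\\
&+\tfrac12\sum_{i=1,2}\Big[\big((\hat u-u_i)\cdot\nabla\vp_i,q_i\bar\vp^2\big)
-\big(\nabla\mu_i,\nabla(q_i\bar\vp^2)\big)\Big].
\end{align*}
The last line is $\frac12\langle\partial_tq+\hat u\cdot\nabla q,\bar\vp^2\rangle$. By
\eqref{diamond} and \eqref{bil}, the first three terms on the right are at most
$C\sD^{1/2}Q^{1/2}R$. The fourth is at most
$C(\sD^{1/2}\|\bar u\|_\rV+|M^\sharp|_*)Q^{1/2}$. Using $|q_i|\le Cq^{1/2}$ and Lemma
\ref{lem:diss}, we find
\begin{align*}
|((\hat u-u_i)\cdot\nabla\vp_i,q_i\bar\vp^2)|
&\le\|\hat u-u_i\|_{L^{12}}\|\nabla\vp_i\|_{L^3}\|q_i\bar\vp\|_{L^2}\|\bar\vp\|_{L^{12}}
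\le C\sD Q,\\
|(\nabla\mu_i,\nabla(q_i\bar\vp^2))|
&\le C\sD^{1/2}\big(\|\nabla q_i\|_{L^3}\|\bar\vp\|_{L^{12}}^2
+\|q_i\|_{L^{16}}\|\bar\vp\|_{L^{16}}\|\nabla\bar\vp\|_{L^{8/3}}\big)\\
&\le C\sD Q+C\sD^{7/8}Q^{7/8}R^{1/4}.
\end{align*}
In the last step we used $\|q_i\|_{L^{16}}\le C\sD^{3/8}$ and
$\|\nabla\bar\vp\|_{L^{8/3}}\le CQ^{3/8}R^{1/4}$. Young's inequality and \eqref{Rbound}
give $Q'\le C\sD Q$. It remains to note that
$Q(0)\le C(E(z_1(0))+E(z_2(0)))\|\bar z(0)\|^2$.
\end{proof}

From now on, given $z,z'\in X$, we write $z_t=S_t(z,W^N)$ and $z'_t=S_t(z',W^N)$, and
$\Lambda$ is the factor of Lemma \ref{lem:diff} for this pair.

\begin{lemma}\label{lem:lyap}
There are $C,c,\kappa>0$ and $\alpha,\varsigma\in(0,1)$, independent of $N$, such that,
with $\cV(z,z')=e^{\kappa E(z)+\kappa E(z')}$,
\begin{equation}\label{lyap}
\E E(z_t)\le e^{-ct}E(z)+C,\qquad
\big(\E\big[\Lambda^{2\alpha}\cV(z_1,z_1')^2\big]\big)^{1/2}\le C\cV(z,z')^\varsigma .
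\end{equation}
\end{lemma}
\begin{proof}
It\^o's formula for $\|u\|_{L^2}^2$ and the identity
$\frac d{dt}\Phi(\vp)=\langle\partial_t\vp,M(\vp)\rangle_*$ give
\[
dE+\sD\,dt=\Big(1+\tfrac12\sum_{k\le N}\|h_k\|_{L^2}^2\Big)dt+d\mathsf M,\qquad
d\langle\mathsf M\rangle\le C\sD\,dt,
\]
with a local martingale $\mathsf M$. By Lemma \ref{lem:diss}, $\sD\ge2cE$ for some $c>0$.
This gives the first bound. With $c_1=e^{-c}/4$ it also gives
\[
E(z_1)+c_1\int_0^1\sD\le e^{-c}E(z)+C+\int_0^1e^{c(t-1)}d\mathsf M-c_1\int_0^1\sD .
\]
For small $\kappa$, the exponential supermartingale yields
$\E\exp\big(4\kappa(E(z_1)+c_1\int_0^1\sD)\big)\le C\exp(4\kappa e^{-c}E(z))$. Now take
$\alpha$ small and $\varsigma\in(e^{-c},1)$, and use the Cauchy-Schwarz inequality.
\end{proof}

\subsection{Density of the range of the Malliavin derivative}
Write $S=S_1:X\times\mathcal C\to X$. Call $w\in\mathcal C$ \emph{good} if
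$w\in C^{1/3}([0,1];H^s)$ for all $s$ and if, for each rational point $x\in\cO$, the path
$(\partial^jw(t,x))_{|j|\le5}$ has the property in Lemma \ref{lem:qv}, with the covariance
of the corresponding jet of $W^\infty$. Then $\gamma_\infty$-almost every path is good.
Put $\cS^s=L^\infty_{loc}((0,1);H^s_{loc}(\cD))$ and $\cS^\infty=\bigcap_s\cS^s$.

\begin{lemma}\label{lem:reg}
Let $z=\tilde z+w$ be driven by a good path. Then $u\in C((0,1);C^\infty(\cD))$,
$\phi\in C^1((0,1);C^\infty(\cD))$, and
$\tilde u=u-w\in H^1_{loc}((0,1);H^s_{loc}(\cD))$ for all $s$.
\end{lemma}
\begin{proof}
Since $\tilde z\in\cZ_1$, we have
$\int_0^{1-h}\|\tilde z(s+h)-\tilde z(s)\|^2ds\le Ch$. Apply \eqref{lip} to $\tilde z$ and
$\tilde z(\cdot+h)$, and average over the initial time $s\in(0,t)$. This gives
$\|\tilde z(t+h)-\tilde z(t)\|\le Ch^{1/3}$, locally uniformly in $t\in(0,1)$. Thus
$\tilde z(t)$ is within $Ch^{1/3}$ of its mean over $[t,t+h]$, whose norm in $X_1$ is at
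most $Ch^{-1/2}$. So $\tilde z(t)$ is locally bounded in the interpolation space
$(X,X_1)_{2/5,\infty}$. In particular $u,\nabla\phi\in\cS^{1/3}$.

Inside $\cD$ we have
\[
(\partial_t-\Delta)\curl\tilde u=\Delta\curl w
-\curl\dv(u\otimes u+\nabla\phi\otimes\nabla\phi),\qquad
(\partial_t+\Delta^2)\phi=\Delta f(\phi)-\dv(u\phi).
\]
Suppose that $u,\nabla\phi\in\cS^s$ with $s>0$. The tensor products belong to $\cS^r$ for
$r<\min(2s-1,s)$, and the last right-hand side belongs to $\cS^{s-1}$. Lemma \ref{lem:par}
and $\Delta u=\nabla^\perp\curl u$ give $u,\nabla\phi\in\cS^{s'}$ for all
$s'<\min(2s,s+1)$. By iteration $u,\phi\in\cS^\infty$. Continuity in time follows by
interpolation with $z\in C([0,1];X)$, and the equation gives the claim on
$\partial_t\phi$. Finally, $\partial_t\tilde u\in L^2_tH^{-1}$ because $P:H^1\to\rV$ is
bounded. Its divergence is zero and its curl is in $\cS^\infty$, which proves the last
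claim.
\end{proof}

\begin{proposition}\label{pro:dense}
Assume ${\bf A}_1$-${\bf A}_3$. For every $z_0\in X$ and every good $w$, the space
$\partial_wS(z_0,w)\cH_1$ is dense in $X$.
\end{proposition}
\begin{proof}
Let $\xi_1\in X$ be orthogonal to this space.

{\bf Step 1.} The adjoint system.
By Proposition \ref{pro:wp}(ii), the problem $\partial_te+\cA e+\cN'(z)e=\mathsf f$,
$e(0)=0$, is uniquely solvable, and $\mathsf f\mapsto(e(1),\xi_1)_X$ is bounded for the
norms of $L^2_tX_{-1}$ and $L^1_tX$. So there is
$\xi=(v,\chi)\in L^2_tX_1\cap L^\infty_tX$ with
\begin{equation}\label{dual}
(e(1),\xi_1)_X=\int_0^1\langle\partial_te+\cA e+\cN'(z)e,\xi\rangle dt
\qquad\text{for all }e\in\cZ_1,\ e(0)=0 .
\end{equation}
The derivative of $S$ in the direction $h_k\int_0^tc$ is $e(1)$ for
$\mathsf f=c(t)h_k$. Hence $(v(t),\sigma_k)=0$ for all $k$ and almost all $t$. By
${\bf A}_2$,
\begin{equation}\label{vzero}
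v=0\quad\text{in }(0,1)\times\cO .
\end{equation}
Write $L\chi=\sj(\zeta,\zeta_\Gamma)$, with $\zeta=-\Delta\chi\in\cS^{-1}$. Put
$\omega=\curl v$ and $\{a,b\}=\nabla^\perp a\cdot\nabla b$. Taking $e$ compactly supported
in $(0,1)\times\cD$ in \eqref{dual}, and using \eqref{stress}, we get
\begin{align}
(\partial_t+\Delta)\omega&=\curl\Big(\sum_jv_j\nabla u_j-(u\cdot\nabla)v\Big)
+\{\zeta,\phi\},\label{adj1}\\
(-\partial_t+\Delta^2)\zeta&=u\cdot\nabla\zeta+f'(\phi)\Delta\zeta
-\nabla^\perp\omega\cdot\nabla\phi-2D(v):\nabla^2\phi .\label{adj2}
\end{align}
More precisely, since the test functions have mean zero, \eqref{adj2} first holds up to a
distribution depending only on $t$. Testing with a fixed bump function shows that this
distribution is the derivative of a locally bounded function. We remove it by adding a
function of $t$ to $\zeta$, which does not change $\sj(\zeta,\zeta_\Gamma)$.

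If $v\in\cS^s$ and $\zeta\in\cS^{s-1}$, the right-hand sides of \eqref{adj1} and
\eqref{adj2} lie in $\cS^{s-2}$ and $\cS^{s-3}$. Lemma \ref{lem:par} then allows us to
replace $s$ by $s+\frac12$. Starting from $s=0$, we obtain
$v,\zeta,\partial_t\omega,\partial_t\zeta\in\cS^\infty$.

{\bf Step 2.} At each point of $(0,1)\times\cO$, either $\nabla\phi=0$ or
$\nabla\zeta=0$.
In this cylinder, \eqref{vzero}-\eqref{adj2} give $\{\zeta,\phi\}=0$ and
\[
(\partial_t+u\cdot\nabla)\phi=\mathsf F_1:=-\Delta^2\phi+\Delta f(\phi),\qquad
(\partial_t+u\cdot\nabla)\zeta=\mathsf F_2:=\Delta^2\zeta-f'(\phi)\Delta\zeta .
\]
In particular $\zeta\in C^1((0,1);C^\infty(\cO))$. Since $\dv u=0$, the operator
$\partial_t+u\cdot\nabla$ obeys the Leibniz rule for the bracket. Therefore
\[
\Xi(\phi,\zeta):=\{\mathsf F_2,\phi\}+\{\zeta,\mathsf F_1\}=0 .
\]
Here $\Xi$ is a polynomial in $\phi,\zeta$ and their space derivatives. Let $\Xi'$ be its
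linearization at $(\phi(t),\zeta(t))$. Differentiating once more in time, we find
\[
\mathcal L_tu(t)=\Xi'[\mathsf F_1,\mathsf F_2],\qquad\text{where}\quad
\mathcal L_th=\Xi'[h\cdot\nabla\phi,\,h\cdot\nabla\zeta].
\]
The operator $\mathcal L_t$ is a differential operator of order five. Its coefficients and
the right-hand side are smooth in $x$ and $C^1$ in $t$. By Lemma \ref{lem:reg},
$t\mapsto(\mathcal L_tw(t))(x)=(\mathcal L_tu-\mathcal L_t\tilde u)(t,x)$ is locally
absolutely continuous, so its quadratic variation is zero. For rational $x$, Lemma
\ref{lem:qv} identifies this quadratic variation with
$\int\sum_k|\mathcal L_th_k(x)|^2dt$. By continuity, $\mathcal L_th_k=0$ in $\cO$ for all
$k$ and $t$. By ${\bf A}_2$ and passage to the limit in distributions, $\mathcal L_th=0$
for every divergence-free $h\in C_c^\infty(\cO;\R^2)$.

The principal part of $\mathcal L_t$ is that of
$h\mapsto\{\Delta^2h\cdot\nabla\zeta,\phi\}+\{\Delta^2h\cdot\nabla\phi,\zeta\}$. Take
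$h=\nabla^\perp(\rho(x)e^{i\lambda k\cdot x})$, with $\rho\in C_c^\infty(\cO)$ and
$k\in\R^2$. The coefficient of $\lambda^6$ in $e^{-i\lambda k\cdot x}\mathcal L_th$ is
\[
-2\rho\,|k|^4(k^\perp\cdot\nabla\zeta)(k^\perp\cdot\nabla\phi).
\]
It vanishes for all $k$ and $\rho$. So one of the two gradients is zero at each point.

{\bf Step 3.} For no open interval $I\subset(0,1)$ does $\nabla\phi$ vanish identically in
$I\times\cO$.
Otherwise the equation gives $\partial_t\phi=0$ there, so $\phi$ equals a constant $c$ in
$I\times\cO$. Locally in $(0,1)\times\cD$ we have
$|(\partial_t+\Delta^2)\phi|\le C(|\nabla\phi|+|\Delta\phi|)$. Proposition \ref{pro:ucp},
applied to $(\phi-c,0,0)$, gives $\phi=c$ in $I\times\cD$. Hence $\vp=0$ on $I$, and the
boundary equation in \eqref{weak} gives $g_m(0)=0$. This contradicts ${\bf A}_3$.

{\bf Step 4.} Conclusion.
Let $\ep\in(0,1)$. By Steps 2 and 3 there are an open interval $I\subset(1-\ep,1)$ and a
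disc $B\subset\cO$ such that $\nabla\zeta=0$ in $I\times B$. By \eqref{adj2}, $\zeta$
equals a constant $c$ there. In view of \eqref{adj1}, \eqref{adj2} and
$\Delta v=\nabla^\perp\omega$, Proposition \ref{pro:ucp} applies to $(\zeta-c,\omega,v)$.
Thus $v=0$ and $L\chi=\sj(0,\zeta_\Gamma)$ for $t\in I$.

Take $e=(0,\ell(t)\eta)$ in \eqref{dual}, where $\ell\in C_c^\infty(I)$ and $\eta$ is
smooth, has mean zero and vanishes on $\Gamma$. The only surviving term is
$\int\ell\,(\partial_n\eta,\zeta_\Gamma)_\Gamma dt$. Since $\partial_n\eta$ is arbitrary,
$\zeta_\Gamma=0$, and so $\xi=0$ on $I$. Finally take $e=\ell(t)e_0$, where $e_0\in X_1$
and $\ell$ increases from $0$ to $1$ with $\ell'$ supported in $I$. Then
\[
|(e_0,\xi_1)_X|\le\int_{1-\ep}^1|\langle\cA e_0+\cN'(z)e_0,\xi\rangle|dt .
\]
Letting $\ep\to0$ gives $\xi_1=0$.
\end{proof}

\subsection{Coupling}
With the constants of Lemma \ref{lem:lyap}, and for $\delta\in(0,1]$, put
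\[
\mathsf c(z,z')=\|z-z'\|^\alpha\cV(z,z'),\qquad\mathsf d_\delta=\min(1,\mathsf c/\delta).
\]
For probability measures on $X$, let $\sW_\delta$ be the infimum of
$\int\mathsf d_\delta$ over all couplings. We use the standard fact that such a transport
cost between two mixtures is at most the mixture of the costs \cite[Theorem 4.8]{Vil}.

\begin{lemma}\label{lem:squeeze}
Let $K\subset X$ be compact and $\eta>0$. There are $r>0$ and $N_1<\infty$ such that
\[
\sW_\delta(P_1^N(z),P_1^N(z'))\le\eta\,\mathsf c(z,z')/\delta
\]
for all $z,z'\in K$ with $\|z-z'\|\le r$, all $\delta\in(0,1]$ and all
$N_1\le N\le\infty$.
\end{lemma}
\begin{proof}
By compactness it suffices to treat $z,z'$ in a small ball about a given $z_0$. Fix
$\ep>0$ and let $w_0$ be good. The operator $\partial_zS(z_0,w_0)$ is compact by
Proposition \ref{pro:wp}(iii). Approximating it by an operator of finite rank and using
Proposition \ref{pro:dense}, we find a bounded operator $\mathsf K:X\to\cH_1$ of finite
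rank with $\|\partial_zS+\partial_wS\,\mathsf K\|<\ep$ at $(z_0,w_0)$. Choose $\rho>0$ so
that on $B(z_0,3\rho)\times B(w_0,3\rho)$ this inequality persists, $\partial_zS$
oscillates by at most $\ep$, and $E\circ S$ oscillates by at most $1$.

The balls $B(w_0,\rho)$ cover a set of full $\gamma_\infty$-measure. Finitely many of
them, $B(w_i,\rho_i)$, with operators $\mathsf K_i$, have a union $G$ with
$\gamma_\infty(G)>1-\ep$. Since $G$ is open, $\gamma_N(G)>1-\ep$ for large $N$. Take
Lipschitz functions $\theta_i\ge0$ vanishing outside $B(w_i,2\rho_i)$, with
$\sum\theta_i\le1$ and with equality on $G$. Put
\[
e=z'-z,\qquad\mathsf k(w)=\sum_i\theta_i(w)\mathsf K_ie,\qquad
p_t=(z+te,\,w+t\mathsf k(w)).
\]
If $z,z'$ are close to $z_0$ and $\theta_i(w)>0$, then $p_t$ and $(z+te,w)$ lie in
$B(z_0,3\rho_i)\times B(w_i,3\rho_i)$ for $0\le t\le1$. We have
\[
S(z',w+\mathsf k(w))-S(z,w)
=\sum_i\theta_i\int_0^1(\partial_zS+\partial_wS\,\mathsf K_i)(p_t)e\,dt
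+\Big(1-\sum_i\theta_i\Big)\int_0^1\partial_zS(p_t)e\,dt .
\]
The last integral differs from $S(z',w)-S(z,w)$ by at most $\ep\|e\|$. Hence, for all
$w$,
\begin{equation}\label{sq}
\|S(z',w+\mathsf k(w))-S(z,w)\|\le(\ep+1_{G^c}\Lambda)\|e\|,\qquad
E(S(z',w+\mathsf k(w)))\le E(S(z',w))+1 .
\end{equation}
The map $\mathsf k$ takes values in a fixed finite-dimensional subspace of $\cH_1$, and
its supremum and Lipschitz constant are at most $C_\ep\|e\|$. By Lemma \ref{lem:shift},
for large $N$ the law of $S(z',W^N+\mathsf k(W^N))$ is within $C_\ep\|e\|$ of $P_1^N(z')$
in total variation. Since $\mathsf d_\delta\le1$, we deduce from \eqref{sq} and
\eqref{lyap} that
\begin{align*}
\sW_\delta(P_1^N(z),P_1^N(z'))
&\le C_\ep\|e\|+e^\kappa\delta^{-1}\|e\|^\alpha\,
\E\big[(\ep^\alpha+1_{G^c})\Lambda^\alpha\cV(z_1,z_1')\big]\\
&\le\big(C_\ep\|e\|^{1-\alpha}+C\ep^\alpha+C\ep^{1/2}\big)\,\mathsf c(z,z')/\delta .
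\end{align*}
Choose first $\ep$ and then the radius of the ball small.
\end{proof}

\begin{lemma}\label{lem:contr}
There are $\delta\in(0,1]$ and $N_2<\infty$ such that
$\sW_\delta(P_2^N(z),P_2^N(z'))\le\frac12\mathsf d_\delta(z,z')$ whenever
$\mathsf d_\delta(z,z')<1$ and $N_2\le N\le\infty$.
\end{lemma}
\begin{proof}
By \eqref{lyap}, $\E\,\mathsf c(z_1,z_1')\le C\cV(z,z')^{\varsigma-1}\mathsf c(z,z')
\le C\mathsf c(z,z')$. Using this twice proves the claim if $\cV(z,z')\ge R$, for a large
$R$ independent of $\delta$ and $N$.

Let $\cV(z,z')\le R$, so that $z,z'$ lie in a fixed bounded set $B$. Given $\eta>0$,
choose a compact $G_0\subset\mathcal C$ with $\gamma_N(G_0)\ge1-\eta$ for all $N$. The
closure $K$ of $S(B\times G_0)$ is compact. Let $r,N_1$ be given by Lemma
\ref{lem:squeeze}. If $W^N\in G_0$, then \eqref{lip} gives
$\|z_1-z_1'\|\le C_\eta\|z-z'\|\le C_\eta\delta^{1/\alpha}$, which is at most $r$ for
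small $\delta$. On the second time interval we use Lemma \ref{lem:squeeze} on this event,
and the same noise for both solutions on its complement. For $N\ge N_1$ we get
\[
\sW_\delta(P_2^N(z),P_2^N(z'))
\le\delta^{-1}\E\big[(\eta+C1_{G_0^c})\,\mathsf c(z_1,z_1')\big]
\le C(\eta+\eta^{1/2})\,\mathsf d_\delta(z,z'),
\]
where $C$ does not depend on $\eta$. Take $\eta$ small.
\end{proof}

We fix this $\delta$.

\begin{lemma}\label{lem:small}
For every bounded $B\subset X$ there are $p>0$ and $N_3<\infty$ such that
$\sW_\delta(P_2^N(z),P_2^N(z'))\le1-p$ for $z,z'\in B$ and $N_3\le N\le\infty$.
\end{lemma}
\begin{proof}
Let $z_\circ=S(0,0)$, and let $B_\circ$ be an open ball about $z_\circ$ on which
$\mathsf d_\delta\le\frac12$. By Theorem \ref{thm:control} and \eqref{chain},
$z_\circ\in\cR_1(z)$ for every $z$. As $\cH_1$ lies in the support of $\gamma_\infty$, we
get $P_1^\infty(z)(B_\circ)>0$ for every $z$. If $z_j\to z$ and $N_j\to\infty$, then
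$S(z_j,W^{N_j})\to S(z,W^\infty)$ in probability, so
$\liminf P_1^{N_j}(z_j)(B_\circ)>0$. Consequently $P_1^N(z)(B_\circ)$ is bounded below on
each compact set, uniformly for large $N$. As in the previous proof, there is a compact
set $K$ with $P_1^N(z)(K)\ge\frac12$ for all $z\in B$ and all $N$. Thus
$P_2^N(z)(B_\circ)\ge p_0>0$ for $z\in B$ and large $N$. The independent coupling gives
the claim with $p=p_0^2/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mix}]
We follow the proof of the weak Harris theorem in \cite{HMS}. By \eqref{lyap},
$\E E(z_2)\le aE(z)+C_3$ with $a<1$. Put $R=4C_3/(1-a)$, take $p,N_3$ from Lemma
\ref{lem:small} for $B=\{E\le R\}$, and let $N\ge N_0=\max(N_2,N_3)$. For $b>0$ write
$\mathsf e=E(z)+E(z')$ and
$\tilde{\mathsf d}=(\mathsf d_\delta(1+b\mathsf e))^{1/2}$, and let $\widetilde\sW$ be the
transport cost of $\tilde{\mathsf d}$. By the Cauchy-Schwarz inequality,
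\[
\widetilde\sW(P_2^N(z),P_2^N(z'))^2
\le\sW_\delta(P_2^N(z),P_2^N(z'))\,(1+ab\mathsf e+2bC_3).
\]
The right-hand side is at most $\tilde{\mathsf d}(z,z')^2$ times
\[
\frac{1+2bC_3}{2},\qquad(1-p)(1+2bC_3),\qquad\frac{1+\frac{1+a}{2}bR}{1+bR},
\]
respectively in the cases $\mathsf d_\delta<1$; $\mathsf d_\delta=1$ and
$\mathsf e\le R$; $\mathsf d_\delta=1$ and $\mathsf e\ge R$. For small $b$ all three
numbers are less than one. So two time units contract $\widetilde\sW$ by a factor $\rho<1$
independent of $N$.

Since $\tilde{\mathsf d}\ge\min(1,\|z-z'\|)$, the cost $2\widetilde\sW$ dominates the
dual-Lipschitz distance $\|\cdot\|_L^*$. Using \eqref{lyap}, for $s\in[0,2]$ and
$n\in\mathbb N$ we obtain
\[
\|P^N_{2n+s}(z)-P^N_{2n}(0)\|_L^*\le2\rho^n\,\widetilde\sW(P_s^N(z),\delta_0)
\le C\rho^nE(z)^{1/2}.
\]
The case $z=0$, $s=2$ shows that $P^N_{2n}(0)$ converges at the rate $\rho^n$ to a
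probability measure $\nu_N$. The general case then gives the estimate of the theorem. The
measure $\nu_N$ is invariant by the Feller property. It is unique because it attracts
every $P_t^N(z)$.
\end{proof}

\section{Appendix}

We collect here four standard facts.

\begin{lemma}\label{lem:ell}
Let $\vp\in Y$ satisfy $(\vp,\chi)_Y=(l_1,\chi)+(l_2,\chi)_\Gamma$ for all $\chi\in Y$.
Then $\|\vp\|_{V^2}\le C(\|l_1\|_{L^2}+\|l_2\|_{L^2(\Gamma)})$.
\end{lemma}
This is the $H^2(\cD)\times H^2(\Gamma)$ estimate of \cite[Lemma A.1]{MZ} for the problem
$-\Delta\vp=l_1$, $-\partial_\tau^2\vp+\partial_n\vp+\vp=l_2$. To reduce to it, first
bound $\|\vp\|_Y$ by taking $\chi=\vp$. Then add a constant to $l_1$ so that the identity
holds for $\chi=1$, and add $(1-\varkappa)\vp$ to $l_2$.

\begin{lemma}\label{lem:par}
Let $j\in\{1,2\}$. If $h\in\cS^r$ for some $r\in\R$ and
$(\pm\partial_t+(-\Delta)^j)h\in\cS^s$, then $h\in\cS^{s'}$ for all $s'<s+2j$.
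\end{lemma}
Indeed, after a cut-off in $(t,x)$, Duhamel's formula on $\R^2$ gains any number of
derivatives less than $2j$. The commutator with the cut-off has order $2j-1$, so one can
iterate.

\begin{lemma}\label{lem:qv}
Almost every path $\mathsf b$ of a Brownian motion in $\R^n$ with covariance $\mathsf Q$
has the following property. For all $[t_1,t_2]\subset[0,1]$ and all
$c\in C^1([t_1,t_2];\R^n)$, the quadratic variation of $c\cdot\mathsf b$ on $[t_1,t_2]$
along dyadic partitions is $\int_{t_1}^{t_2}c\cdot\mathsf Qc\,dt$.
\end{lemma}
By L\'evy's theorem, the measures
$\sum_j\Delta_j\mathsf b\otimes\Delta_j\mathsf b\,\delta_{t_j}$ built from dyadic
increments converge weakly to $\mathsf Q\,dt$ almost surely, and the lemma follows. The
exceptional set does not depend on $c$, so no adaptedness is required.

\begin{lemma}\label{lem:shift}
Let $F\subset\cH_1$ have finite dimension. There are $C$ and $n$ such that for
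$n\le N\le\infty$ and every bounded Lipschitz map $\mathsf k:\mathcal C\to F$,
\[
\|\operatorname{Law}(W^N+\mathsf k(W^N))-\gamma_N\|_{TV}
\le C(\sup\|\mathsf k\|+\operatorname{Lip}\mathsf k).
\]
\end{lemma}
For large $N$ we can write $W^N=\xi+W'$, where $\xi$ has a fixed nondegenerate Gaussian
density $\mathsf p$ on $F$ and is independent of $W'$. We may assume that the right-hand
side is small. Given $W'$, the map $\Upsilon(x)=x+\mathsf k(x+W')$ is then a bi-Lipschitz
bijection of $F$. By change of variables, the distance is at most the mean of
$\int_F|\mathsf p-(\mathsf p\circ\Upsilon)\det\nabla\Upsilon|dx$, which obeys the stated
bound.

\section{Auxiliary results}

We first prove the well-posedness statement used above. Differences of solutions are
measured in the energy norm, as Giorgini and Knopf \cite{GK} did for another boundary
dynamics.

\begin{proposition}\label{pro:wp}
Assume ${\bf A}_1$.

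{\rm(i)} For $z_0\in X$, $w\in L^4(0,T;\rU)$ and $\mathsf f=0$, problem \eqref{abs} has a
unique solution in $\cZ_T$. For bounded data the solutions are bounded in $\cZ_T$, and
\begin{equation}\label{lip}
\|\tilde z_1(t)-\tilde z_2(t)\|\le C\big(\|\tilde z_1(s)-\tilde z_2(s)\|
+\|w_1-w_2\|_{L^4_t\rU}\big),\qquad0\le s\le t\le T .
\end{equation}
Likewise, $\partial_t\vp+M(\vp)=0$ has a unique solution in $L^2_tY_1\cap H^1_tY_{-1}$ for
each initial value in $Y$.

{\rm(ii)} The set of $(z_0,w,\mathsf f)\in X\times L^4_t\rU\times L^2_tX_{-1}$ for which
\eqref{abs} has a solution in $\cZ_T$ is open. The solution is unique and is a $C^1$
function of these data. The problem $\partial_te+\cA e+\cN'(z)e=\mathsf f'$, $e(0)=e_0$,
is well posed in $\cZ_T$ for $\mathsf f'\in L^2_tX_{-1}$, and
$\|e(T)\|\le C(\|e_0\|+\|\mathsf f'\|_{L^1_tX})$.

{\rm(iii)} If $B\subset X$ is bounded and $G\subset\mathcal C$ is compact, then
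$S(B\times G)$ is precompact in $X$. The operators $\partial_zS(z,w)$ are compact.
\end{proposition}
\begin{proof}
By \eqref{bil} and \eqref{Glip}, for states whose phase components are bounded in $Y$,
\begin{equation}\label{Nlip}
\|\cN(z_1)-\cN(z_2)\|_{-1}\le Ck\,|z_1-z_2|_\diamond,\qquad
k=1+|z_1|_\diamond+|z_2|_\diamond .
\end{equation}
By \eqref{diamond}, $|\tilde z+w|_\diamond\in L^4(0,T)$ if $\tilde z\in\cZ_T$. The
$L^4$-norm of $k$ is small on short intervals. Thus the contraction principle, in a small
ball of $\cZ_T$ about the solution of the problem without $\cN$, gives a local solution.
For the difference $e=\tilde z_1-\tilde z_2$ of two solutions, \eqref{Nlip} and
\eqref{diamond} give
\[
\frac d{dt}\|e\|^2+\|e\|_1^2\le Ck^4\|e\|^2+Ck^2\|w_1-w_2\|_\rU^2 .
\]
This yields uniqueness, and also \eqref{lip} once the solutions are bounded.

For the bound, let $\tilde E=\frac12\|u-w\|^2_{L^2}+\Phi(\vp)$. Then
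\[
\frac{d\tilde E}{dt}+\|u\|_\rV^2+|M(\vp)|_*^2
=a_0(u,w)+B_0(u,u,w)-\langle\cT(w,\vp),M(\vp)\rangle_* .
\]
As $\rU\subset C^1$, the right-hand side is at most
$\frac12(\|u\|_\rV^2+|M(\vp)|_*^2)+C(1+\|w\|_\rU^4)\tilde E$. This bounds $\tilde z$ in
$L^\infty_tX$, $u$ in $L^2_t\rV$ and $M(\vp)$ in $L^2_tY_{-1}$. Since
$|L\vp|_*\le|M(\vp)|_*+C(1+|\vp|_\diamond)$, \eqref{diamond} bounds $\vp$ in $L^2_tY_1$.
The equation then bounds $\tilde z$ in $\cZ_T$. In particular $\tilde z$ has a limit in
$X$ at the end of any interval of existence, so it is global. The same argument without
the velocity treats $\partial_t\vp+M(\vp)=0$.

The map $(\tilde z,w)\mapsto\cN(\tilde z+w)$ is $C^1$ from $\cZ_T\times L^4_t\rU$ to
$L^2_tX_{-1}$. Indeed, it consists of bounded multilinear terms and of the terms
containing $g$, which are smooth on $H^1(\Gamma)$. By \eqref{Nlip},
$\|\cN'(z)e\|_{-1}\le C(1+|z|_\diamond)|e|_\diamond$. So the linearized problem is solved
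by a Neumann series on short intervals, and testing with $e$ gives the stated estimate. The
implicit function theorem now proves (ii).

For (iii), let $z_n\in B$ and $w_n\to w$ in $\mathcal C$. The $\tilde z_n$ are bounded in
$\cZ_1$, so by the Aubin-Lions lemma a subsequence is Cauchy in $L^2_tX$. Averaging
\eqref{lip} over $s$ shows that it is Cauchy at $t=1$. Finally, the Fr\'echet derivative
of a compact map is compact.
\end{proof}

We turn to unique continuation. For single parabolic equations such results are classical,
see \cite{SS}. We need one for a system of mixed order, and give a direct proof by
Carleman's method.

\begin{proposition}\label{pro:ucp}
Let $\zeta,\omega,v,\partial_t\zeta,\partial_t\omega\in\cS^\infty$, and put
$\mathsf m=|\zeta|+|\nabla\zeta|+|\Delta\zeta|+|\omega|+|\nabla\omega|+|v|+|\nabla v|$.
Suppose that for one choice of the sign, locally in $(0,1)\times\cD$,
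\begin{equation}\label{ineq}
|(\pm\partial_t+\Delta^2)\zeta|+|(\partial_t+\Delta)\omega|+|\Delta v|\le C\mathsf m .
\end{equation}
If $\mathsf m$ vanishes near a point $(t_0,x_0)$, then it vanishes near every point of
$\{t_0\}\times\cD$.
\end{proposition}
\begin{proof}
In this proof $\|\cdot\|$ is the $L^2$-norm.

{\bf Step 1.} Let $b>0$, $A=53b$ and $\beta(x)=-x_2+\frac A2x_2^2-\frac b2x_1^2$. Let $B$
be a disc about $0$ on which $|\nabla\beta|\le2$ and
$\beta''(\nabla\beta,\nabla\beta)\ge A/2$. We claim that for large $s$, all
$h\in C_c^\infty(B;\mathbb C)$ and all $\lambda\in\mathbb C$ with
$|\operatorname{Re}\lambda|\le|\operatorname{Im}\lambda|$,
\begin{equation}\label{carl}
s^3\|e^{s\beta}h\|^2+s\|e^{s\beta}\nabla h\|^2\le C\|e^{s\beta}(\Delta+\lambda)h\|^2 .
\end{equation}
Put $w=e^{s\beta}h$. Then $e^{s\beta}(\Delta+\lambda)h=\mathsf Sw+\mathsf Aw$, with the
symmetric and antisymmetric parts
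\[
\mathsf S=\Delta+s^2|\nabla\beta|^2+\operatorname{Re}\lambda,\qquad
\mathsf A=-2s\nabla\beta\cdot\nabla-s\Delta\beta+i\operatorname{Im}\lambda .
\]
Let $\mathsf I=\|\mathsf Sw\|^2+\|\mathsf Aw\|^2$. Since
$[\mathsf S,\mathsf A]=-4s\,\beta'':\nabla^2+4s^3\beta''(\nabla\beta,\nabla\beta)$,
\[
\|\mathsf Sw+\mathsf Aw\|^2\ge\mathsf I-4bs\|\nabla w\|^2+2As^3\|w\|^2 .
\]
Computing $(\mathsf Sw,w)$ and $\operatorname{Im}(\mathsf Aw,w)$ gives
\[
\|\nabla w\|^2\le(4s^2+|\operatorname{Re}\lambda|)\|w\|^2+\|\mathsf Sw\|\|w\|,\qquad
|\operatorname{Im}\lambda|\|w\|^2\le(\|\mathsf Aw\|+4s\|\nabla w\|)\|w\| .
\]
Hence $\|\nabla w\|^2\le26s^2\|w\|^2+s^{-2}\mathsf I$. For $s\ge8b$ we get
$\|\mathsf Sw+\mathsf Aw\|^2\ge\frac12\mathsf I+2bs^3\|w\|^2$, and \eqref{carl} follows.

{\bf Step 2.} Let $\zeta,\omega,v$ have compact support in $(-1,1)\times B$. The Fourier
transform in $t$ turns $\partial_t+\Delta$ into $\Delta+\lambda$ with $\lambda$ imaginary.
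It turns $\pm\partial_t+\Delta^2$ into $(\Delta+\lambda)(\Delta-\lambda)$ with
$|\operatorname{Re}\lambda|=|\operatorname{Im}\lambda|$. Apply \eqref{carl} to both
functions $(\Delta\mp\lambda)\hat\zeta$, whose mean is $\Delta\hat\zeta$, and then to
$\hat\zeta$. This gives
\[
s^6\|e^{s\beta}\zeta\|^2+s^4\|e^{s\beta}\nabla\zeta\|^2+s^3\|e^{s\beta}\Delta\zeta\|^2
\le C\|e^{s\beta}(\pm\partial_t+\Delta^2)\zeta\|^2 .
\]
Add the estimates \eqref{carl} for $\omega$ and $v$, and multiply the three unknowns by
$e^{s\vartheta(t)}$, where $\vartheta$ is smooth. The errors $s\vartheta'\zeta$ and
$s\vartheta'\omega$ are absorbed for large $s$. With $\Theta=\beta(x)+\vartheta(t)$ we
obtain
\begin{equation}\label{carl2}
s\|e^{s\Theta}\mathsf m\|^2\le C\big\|e^{s\Theta}\big(|(\pm\partial_t+\Delta^2)\zeta|
+|(\partial_t+\Delta)\omega|+|\Delta v|\big)\big\|^2 .
\end{equation}

{\bf Step 3.} Let $\overline{B(x_0,R)}\subset\cD$ and
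$\mathcal E_r=\{|x-x_0|^2/r^2+(t-t_0)^2/\ep^2\le1\}$. Fix $\ep$ so that $\mathcal E_r$
misses $\operatorname{supp}\mathsf m$ for small $r$. Since $\cD$ is connected, it suffices
to show that $\mathcal E_R$ misses it too. Otherwise there is a least $r\le R$ for which
$\mathcal E_r$ touches $\operatorname{supp}\mathsf m$. At a touching point $x\ne x_0$, so
the normal to $\partial\mathcal E_r$ has a nonzero space component. Translate this point
to the origin and rotate in $x$. Near the origin we then have
\[
\operatorname{supp}\mathsf m\subset\{y\ge-C_1(x_1^2+t^2)\},\qquad y=x_2-c_1t,
\]
for some constants $c_1$ and $C_1>0$. Choose $b=4C_1+2$ and
$\vartheta(t)=c_1t-(2C_1+Ac_1^2+1)t^2$. On the support we have
$-y\le-|y|+2C_1(x_1^2+t^2)$, and therefore, near the origin,
\[
\Theta\le-\tfrac12|y|-x_1^2-t^2\quad\text{on }\operatorname{supp}\mathsf m .
\]
Apply \eqref{carl2} to the unknowns multiplied by a cut-off function which has small
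support and equals one near the origin. For large $s$, \eqref{ineq} lets us absorb the part
of the right-hand side where the cut-off is identically one. The rest is supported where
$\Theta\le-c<0$, so it is $O(e^{-2cs})$. Letting $s\to\infty$, we find that $\mathsf m=0$
near the origin, where $\Theta>-c$. This is a contradiction.
\end{proof}

\end{document}
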